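\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal bounds in Wasserstein distance on the normal approximation
of smooth and non-smooth M-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that M-estimators approach their Gaussian limit at rate $n^{-1/2}$, with no logarithmic loss. For smooth criteria and possibly dependent data, this sharpens a theorem of Bachoc and Fathi under its own hypotheses, and we extend it to every $L^q$ Wasserstein distance. For independent data we obtain the same rate even when the gradient of the loss is discontinuous, although the linearization error can then be of order $n^{-1/4}$. Moments of order $q+2$ suffice for the $L^q$ Wasserstein distance, and third moments for a Berry--Esseen bound over convex sets. Applications include convex Lipschitz losses, quantile regression and cross validation for Gaussian processes.
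\end{abstract}

\section{Introduction}

This paper is about the speed at which the minimizer of a random function becomes Gaussian. Let $\Theta\subset\R^p$ be compact, let $M_n:\Theta\to\R$ be a random criterion built from $n$ observations, and take any measurable choice of
\begin{equation}\label{eq:est}
\hat\theta_n\in\argmin_{\theta\in\Theta}M_n(\theta).
\end{equation}
The leading case is an average of losses at independent observations $X_1,\dots,X_n$,
\begin{equation}\label{eq:avg}
M_n(\theta)=\frac1n\sum_{i=1}^n\rho(\theta,X_i).
\end{equation}
It covers likelihoods and least squares, and also losses with kinks, such as those defining regression quantiles. Criteria of other forms arise with dependent data.

Let $\theta_0$ be the target parameter, which may depend on $n$. Let $\bar H_n$ be the Hessian of $\E M_n$ at $\theta_0$, and $\bar C_n$ the covariance matrix of $\sqrt n\nabla M_n(\theta_0)$. We compare
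\[
\hat Z_n=\bar C_n^{-1/2}\bar H_n\sqrt n(\hat\theta_n-\theta_0)
\]
with a standard Gaussian vector $Z$, in the $L^q$ Wasserstein distance $\cW_q$. For three times differentiable criteria with exponential concentration, Bachoc and Fathi \cite[Theorem 1]{BF} proved that
\begin{equation}\label{eq:BF}
\cW_1(\hat Z_n,Z)\le\cW_1\big(\bar C_n^{-1/2}\sqrt n\nabla M_n(\theta_0),Z\big)+C\frac{(\log n)^{C}}{\sqrt n}.
\end{equation}

Theorem \ref{thm:smooth} below removes the logarithm from \eqref{eq:BF}, weakens the hypotheses, and treats every $q\ge1$. Theorem \ref{thm:main}, our main result, shows that for independent observations the loss need not be differentiable. Under an oscillation condition of the kind introduced by Huber \cite{Huber}, it gives the rate $n^{-1/2}$ in $\cW_q$ with $q+2$ moments, and uniformly over convex sets with three moments. We also show that the rate, the moment order for $\cW_q$ and the exponent in the oscillation condition cannot be improved.

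For smooth losses and independent data, Berry--Esseen bounds of order $n^{-1/2}$ go back to Pfanzagl \cite{Pfanzagl}. Shao and Zhang \cite{SZ} obtain this order over convex sets for losses with a Lipschitz Hessian, and their general inequality for nonlinear statistics was recently refined in \cite{CYZ}. Anastasiou and Gaunt \cite{AG} bound $\cW_q$ at the optimal order for maximum likelihood with i.i.d.\ data, in terms of moments of the estimator itself. Linear functionals of regularized M-estimators are treated in \cite{Louart}, with a logarithmic loss. For sums of independent variables, the rate $n^{-1/2}$ in $\cW_q$ under $q+2$ moments is due to Rio \cite{Rio} and Bobkov \cite{Bobkov} on the line, and to Bonis \cite{Bonis} in $\R^p$ for $q\ge2$.

Less is known for non-smooth losses. In dimension one, monotonicity of the estimating equation leads to the order $n^{-1/2}$ \cite{BBG}. In higher dimension, Paulauskas \cite{Paulauskas} obtained $n^{-1/4}(\log n)^{3/4}$. For Lipschitz estimating functions, \cite{SZ} gives $n^{-1/2+1/(2r-2)}$ under $r\ge3$ moments, and $n^{-1/2}\log n$ under exponential moments. For regression quantiles, expansions exist when the design is random with a smooth law \cite{DHY}. Portnoy \cite{Portnoy} approximates their density with relative error $n^{-1/2}(\log n)^{3/2}$, for bounded fixed designs satisfying a Cram\'er-type condition.

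Compared with these works, Theorem \ref{thm:main} reaches the order $n^{-1/2}$ in any fixed dimension, with no convexity, no continuity of the estimating function, and no Cram\'er condition. To our knowledge it is the first general result of this kind. It cannot be proved by bounding the distance from $\hat Z_n$ to its linearization, as in \cite{AG,BF}, because that distance is of order $n^{-1/4}$ already for the sample median \cite{Kiefer}. We use a topological degree formula instead. It is a signed and smoothed relative of the Kac--Rice formulas for the density of M-estimators in \cite{Skovgaard,AFR}. Unlike \cite{AG,CYZ,SZ}, we do not track the dependence on $p$. We also leave open the case where the criterion is non-smooth and the data are dependent.

Section \ref{sec:general} states the conditions and the two general bounds, and discusses their optimality. Section \ref{sec:appl} contains three applications. The longer proofs are in the appendix.

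\section{General bounds}\label{sec:general}

We write $|\cdot|$ for the Euclidean and operator norms, $\|X\|_s=(\E|X|^s)^{1/s}$, and $B(\theta,r)$ for a closed ball. For random vectors $U,V$, let $\cW_q(U,V)$ be the infimum of $\|U-V\|_q$ over all couplings, and let
\[
d_c(U,V)=\sup\big\{|\P(U\in A)-\P(V\in A)|:A\subset\R^p\text{ convex and Borel}\big\}.
\]
Probability spaces are complete and random functions are jointly measurable, so the suprema below are measurable. The letters $c,C$ denote positive constants that do not depend on $n$, and all statements are for $n$ large enough. Results of \cite{BF} are numbered as in its first arXiv version.

\subsection{Technical conditions}

Fix $q\in[1,\infty)$ and $\delta>0$, and assume that $\B=B(\theta_0,\delta)$ lies in the interior of $\Theta$. The first condition is a quantitative form of consistency, and the second is non-degeneracy.

\begin{condition}\label{c:cons}
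For each $r>0$ there is $C_r$ such that
\[
\P\Big(\inf_{\theta\in\Theta,\ |\theta-\theta_0|>r}M_n(\theta)\le M_n(\theta_0)\Big)\le C_rn^{-q}.
\]
\end{condition}

\begin{condition}\label{c:nondeg}
We have $|\bar H_n|+|\bar H_n^{-1}|+|\bar C_n^{-1}|\le C$.
\end{condition}

The next two conditions concern smooth criteria and do not involve independence. When they are in force, $\bar H_n=\E\nabla^2M_n(\theta_0)$ and $\bar C_n=n\Cov\nabla M_n(\theta_0)$.

\begin{condition}\label{c:hess}
The function $M_n$ is twice differentiable on $\B$, where $|\nabla^2M_n(\theta)-\nabla^2M_n(\theta_0)|\le L_n|\theta-\theta_0|$ for a random variable $L_n$ with $\|L_n\|_{2q}\le C$. Moreover $A_n=|\nabla^2M_n(\theta_0)-\bar H_n|$ satisfies $\|A_n\|_{2q}\le C/\sqrt n$.
\end{condition}

\begin{condition}\label{c:grad}
We have $\E\nabla M_n(\theta_0)=0$ and $\sup_{\theta\in\B}\|\nabla M_n(\theta)-\E\nabla M_n(\theta)\|_{5p+6q}\le C/\sqrt n$.
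\end{condition}

The remaining conditions concern independent observations $X_1,\dots,X_n$, whose laws may depend on $i$ and $n$. They involve estimating functions $\psi_i(\theta)=\psi(\theta,X_i)\in\R^p$, $\theta\in\B$, which for \eqref{eq:avg} are versions of the gradient of the loss. Now $\bar C_n=n^{-1}\sum_i\Cov\psi_i(\theta_0)$. Define the oscillation
\[
u_i(\theta,d)=\sup\big\{|\psi_i(\theta')-\psi_i(\theta'')|:\theta',\theta''\in B(\theta,d)\cap\B\big\}.
\]
The next condition allows $\psi_i$ to jump, provided a jump falls in a given ball of radius $d$ with probability $O(d)$.

\begin{condition}\label{c:osc}
There are variables $V_i\ge1$, each a function of $X_i$, such that for $\theta\in\B$ and $d>0$,
\[
\sup_{\B}|\psi_i|\le V_i,\qquad\E\big(u_i(\theta,d)\mid V_i\big)\le V_i^2d,\qquad\frac1n\sum_{i=1}^n\E V_i^{q+2}\le C.
\]
\end{condition}

For uniformly bounded $\psi_i$, this reduces to the requirement $\E u_i(\theta,d)\le Cd$ of \cite{Huber}. It also holds if $\psi_i$ is $\ell_i$-Lipschitz and $n^{-1}\sum_i\E(\ell_i+|\psi_i(\theta_0)|)^{q+2}\le C$. Smoothness is asked only of the mean, and only at one point.

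\begin{condition}\label{c:mean}
The function $\lambda=n^{-1}\sum_i\E\psi_i$ satisfies $|\lambda(\theta)-\bar H_n(\theta-\theta_0)|\le C|\theta-\theta_0|^2$ on $\B$, for some matrix $\bar H_n$.
\end{condition}

A discontinuous equation may have no exact root, so we work with approximate ones.

\begin{condition}\label{c:root}
There is $C$ such that, for each $r\in(0,\delta]$, with probability at least $1-C_rn^{-q}$,
\[
|\hat\theta_n-\theta_0|\le r\quad\text{and}\quad\Big|\sum_{i=1}^n\psi_i(\hat\theta_n)\Big|\le C\Big(1+\sum_{i=1}^nu_i(\hat\theta_n,1/n)\Big).
\]
\end{condition}

\subsection{Reduction to the normalized gradient for smooth criteria}\label{sec:smooth}

\begin{theorem}\label{thm:smooth}
Under Conditions \ref{c:cons} to \ref{c:grad}, any estimator \eqref{eq:est} satisfies $\|\hat Z_n+\bar C_n^{-1/2}\sqrt n\nabla M_n(\theta_0)\|_q\le C/\sqrt n$. Consequently
\[
\cW_q(\hat Z_n,Z)\le\cW_q\big(\bar C_n^{-1/2}\sqrt n\nabla M_n(\theta_0),Z\big)+\frac{C}{\sqrt n}.
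\]
For $q=1$, Conditions \ref{c:cons} to \ref{c:grad} follow from the hypotheses of \cite[Theorem 1]{BF}.
\end{theorem}

Thus the logarithm in \eqref{eq:BF} can be deleted with no further assumption. The proof uses concentration only to obtain a crude rate for $\hat\theta_n$, and then lets the equation $\nabla M_n(\hat\theta_n)=0$ improve it.

\subsection{Non-smooth criteria with independent observations}\label{sec:nonsmooth}

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be independent and let $\hat\theta_n$ be a random vector in $\Theta$. Under Conditions \ref{c:nondeg} and \ref{c:osc} to \ref{c:root},
\begin{equation}\label{eq:main}
\cW_q(\hat Z_n,Z)\le\frac C{\sqrt n}\qquad\text{and}\qquad d_c(\hat Z_n,Z)\le\frac C{\sqrt n}.
\end{equation}
\end{theorem}

Taking $q=1$ shows that three moments suffice for the second bound. The theorem applies to roots of general estimating equations. For minimizers, Condition \ref{c:root} is supplied by the following lemma.

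\begin{lemma}\label{lem:min}
Consider \eqref{eq:est} and \eqref{eq:avg}. Suppose that $\rho(\cdot,X_i)$ is $V_i$-Lipschitz on $\Theta$, with $n^{-1}\sum_i\E V_i^{q+2}\le C$, and that its gradient equals $\psi_i$ almost everywhere in $\B$. Suppose that for each $r>0$ there is $c_r>0$ such that $\E(M_n(\theta)-M_n(\theta_0))\ge c_r$ whenever $|\theta-\theta_0|>r$. Then Conditions \ref{c:cons} and \ref{c:root} hold.
\end{lemma}

Here is the idea of Theorem \ref{thm:main}. In the variable $a=n(\theta-\theta_0)$, we replace $\bar H_n^{-1}\sum_i\psi_i$ by a smooth map $G$ that differs from the identity by a bounded amount. For a probability density $K$, the random function $Q=K(G)\det\nabla G$ has integral one, because $G$ has degree one. It may change sign, but its mass lies within distance $O(1)$ of $n(\hat\theta_n-\theta_0)$. Unlike the estimator, $Q(a)$ is an explicit function of the data at a fixed parameter, so its mean can be computed by a local limit theorem. The fluctuations of $\nabla G$ are not small. However, $\det\nabla G-1$ is a divergence, and an integration by parts gains the required factor $n^{-1/2}$.

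\subsection{Optimality}

The following examples have $\Theta=[-1,1]$, $\theta_0=0$ and i.i.d.\ data with mean $\bar X$.

\emph{The rate.} Take $\rho(\theta,x)=(\theta-x)^2/2$ and uniform signs $X_i$. Then $\hat Z_n$ lives on a lattice of step $2/\sqrt n$, so both distances in \eqref{eq:main} are at least $c/\sqrt n$.

\emph{The moments} (compare \cite{Rio}). Keep this loss, and take $X_i$ symmetric with $\P(|X_i|>x)\sim x^{-r}$, where $2<r<q+2$. By L\'evy's inequality,
\[
\P(\sqrt n|\hat\theta_n|>2\log n)\ge\tfrac12\P(\max_i|X_i|>2\sqrt n\log n)\ge cn^{1-r/2}(\log n)^{-r}.
\]
The Gaussian tail at $\log n$ is negligible in comparison. Hence $\cW_q(\hat Z_n,Z)^q\ge cn^{1-r/2}(\log n)^{q-r}$, and $\sqrt n\,\cW_q(\hat Z_n,Z)\to\infty$.

\emph{The oscillation exponent.} Take uniform signs $X_i$ and a loss with derivative $\psi(\theta,x)=\theta-x(1+|\theta|^\alpha)$, where $0<\alpha<1$. All the hypotheses of Theorem \ref{thm:main} hold, except that $u_i(\theta,d)\le Cd^\alpha$ replaces the bound $Cd$. When $|\bar X|\le1/2$, the sign of $M_n'$ shows that $|\hat\theta_n|\ge|\bar X|(1+|\bar X|^\alpha)$. Since $\E\sqrt n|\bar X|=\E|Z|+O(n^{-1/2})$, we get $\cW_1(\hat Z_n,Z)\ge\E|\hat Z_n|-\E|Z|\ge cn^{-\alpha/2}$.

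\section{Applications}\label{sec:appl}

\subsection{Minimization of averages of convex or semiconcave functions}

For convex losses, the oscillation condition is a consequence of the smoothness of the expected loss.

\begin{theorem}\label{thm:convex}
Consider \eqref{eq:est} and \eqref{eq:avg} with i.i.d.\ data and a fixed interior point $\theta_0$ of $\Theta$. Assume that there are $L>0$, a sign $\epsilon$ and a ball around $\theta_0$ such that, for all $x$, the function $\rho(\cdot,x)$ is $L$-Lipschitz on $\Theta$ and $\epsilon\rho(\cdot,x)+L|\cdot|^2$ is convex on that ball. Assume that $M(\theta)=\E(\rho(\theta,X_1)-\rho(\theta_0,X_1))$ has $\theta_0$ as its only minimizer in $\Theta$, and has a Lipschitz Hessian near $\theta_0$.

Then $\rho(\cdot,X_1)$ is almost surely differentiable at $\theta_0$. If $\bar H_n=\nabla^2M(\theta_0)$ and $\bar C_n=\Cov\nabla\rho(\theta_0,X_1)$ are invertible, then \eqref{eq:main} holds for every $q\ge1$.
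\end{theorem}

The assumption on $\rho$ holds with $\epsilon=1$ for the spatial median, and for the hinge loss with bounded covariates. It holds with $\epsilon=-1$ for the $k$-means loss with bounded data. In these examples, only the assumptions on $M$ and $\bar C_n$ remain to be checked.

\subsection{Parameter estimation in quantile regression}

Let $X_i=(x_i,y_i)$ be independent, with $y_i=x_i^\top\theta_0+e_i$ and $\P(e_i\le0\mid x_i)=\tau\in(0,1)$. The $x_i\in\R^p$ may be random or deterministic. The loss is $\rho(\theta,X_i)=(y_i-x_i^\top\theta)(\tau-\one\{y_i<x_i^\top\theta\})$.

\begin{theorem}\label{thm:qr}
Assume that, given $x_i$, the error $e_i$ has a density $f_i$ with $f_i\le C$, $f_i(0)\ge c$ and $|f_i(s)-f_i(0)|\le C|s|$. Assume that $n^{-1}\sum_i\E|x_i|^{q+2}\le C$ and $n^{-1}\sum_i\E x_ix_i^\top\succeq cI_p$. Then any estimator \eqref{eq:est} satisfies \eqref{eq:main}, with
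\[
\bar H_n=\frac1n\sum_{i=1}^n\E\big(f_i(0)x_ix_i^\top\big),\qquad\bar C_n=\frac{\tau(1-\tau)}n\sum_{i=1}^n\E x_ix_i^\top.
\]
\end{theorem}

In contrast with \cite{Portnoy}, there is no logarithm, and the design may be unbounded or lattice-valued. That paper also treats the process indexed by $\tau$, which we do not.

\subsection{Cross validation for Gaussian processes}

Let $y\in\R^n$ collect the values of a centered Gaussian process at $n$ points. Let $R_\theta$ be its correlation matrix in a parametric model with true parameter $\theta_0$. The mean square leave-one-out error is
\[
M_n(\theta)=n^{-1}y^\top R_\theta^{-1}\operatorname{diag}(R_\theta^{-1})^{-2}R_\theta^{-1}y.
\]
In \cite[Theorem 4]{BF}, the bound $\cW_1(\hat Z_n,Z)\le C(\log n)^C/\sqrt n$ is proved for separated observation points and smooth, identifiable, polynomially decaying correlations, with $R_\theta^{-1}$ bounded.

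\begin{theorem}\label{thm:cv}
Under the hypotheses of \cite[Theorem 4]{BF}, we have $\cW_q(\hat Z_n,Z)\le C_q/\sqrt n$ for every $q\ge1$.
\end{theorem}

\appendix

\section{Proofs for Section \ref{sec:smooth}}\label{app:smooth}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Translate so that $\theta_0=0$, and put $g=\nabla M_n(0)$, $H=\bar H_n$ and $r_n=n^{-1/3}$. On $\B$, the mean value inequality gives $|\nabla M_n(\theta)-g-\nabla^2M_n(0)\theta|\le L_n|\theta|^2$. Hence
\begin{equation}\label{eq:taylor}
|\nabla M_n(\theta)-g-H\theta|\le A_n|\theta|+L_n|\theta|^2,\qquad|\E\nabla M_n(\theta)-H\theta|\le C|\theta|^2.
\end{equation}
Choose $c_0>0$ and $\delta_1\in(0,\delta)$ such that $|H\theta|\ge2c_0|\theta|$ and $|\E\nabla M_n(\theta)|\ge c_0|\theta|$ for $|\theta|\le\delta_1$.

Take a net of the annulus $\{r_n\le|\theta|\le\delta_1\}$, of mesh $\varepsilon r_n/\sqrt n$, with at most $C_\varepsilon n^{5p/6}$ points. Let $\Omega_1$ be the event that $|\hat\theta_n|\le\delta_1$, that $A_n+L_n\le\sqrt n$, and that $|\nabla M_n-\E\nabla M_n|\le c_0r_n/2$ at all points of the net. By Condition \ref{c:cons} and Markov's inequality,
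\[
\P(\Omega_1^c)\le Cn^{-q}+C_\varepsilon n^{5p/6}n^{-(5p+6q)/6}\le Cn^{-q}.
\]
On $\Omega_1$, the gradient is $C\sqrt n$-Lipschitz on $\B$ and has norm at least $c_0r_n/2$ on the net. For a small fixed $\varepsilon$ it has no zero in the annulus. Since $\nabla M_n(\hat\theta_n)=0$, we get $|\hat\theta_n|\le r_n$ on $\Omega_1$.

Let $\Omega_2=\{A_n+r_nL_n\le c_0\}$, so that $\P(\Omega_2^c)\le Cr_n^{2q}$. Put $\Delta=|H\hat\theta_n+g|$. On $\Omega_1\cap\Omega_2$, \eqref{eq:taylor} gives first $|\hat\theta_n|\le|g|/c_0$ and then $\Delta\le C(A_n|g|+L_n|g|^2)$. On $\Omega_1$ we have $\Delta\le Cr_n+|g|$, and $\Delta\le C+|g|$ always. Since $\|g\|_{4q}\le C/\sqrt n$, H\"older's inequality yields
\[
\|\Delta\|_q\le\frac Cn+\Big(Cr_n^3+\frac{Cr_n^{3/2}}{\sqrt n}\Big)+\Big(\frac Cn+\frac{Cn^{-3/4}}{\sqrt n}\Big)\le\frac Cn.
\]
The three terms come from $\Omega_1\cap\Omega_2$, $\Omega_1\setminus\Omega_2$ and $\Omega_1^c$. This proves the first claim, and the second follows since $Z$ is symmetric.

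Now assume Conditions 1--9 of \cite{BF}, which we call (BF1)--(BF9). The ball $\B$ and the identity $\E\nabla M_n(\theta_0)=0$ are given by (BF7). The proof of \cite[Lemma 4]{BF} bounds the probability in Condition \ref{c:cons} by $Cne^{-cn^{1/4}}$. Condition \ref{c:nondeg} follows from (BF5), (BF8) and (BF9). For $q=1$, Condition \ref{c:hess} follows from the $L^2$ bound on the supremum of the third derivatives in (BF5) and the variance bound in (BF6). Finally, (BF3)--(BF5) give, for some $t_0>0$,
\[
\P\big(|\nabla M_n(\theta)-\E\nabla M_n(\theta)|\ge t\big)\le
\begin{cases}Ce^{-cnt^2},&t\le t_0,\\ C\min(e^{-cn},ne^{-ct}),&t>t_0.\end{cases}
\]
Integrating in $t$ gives Condition \ref{c:grad}, for every $q$.
\end{proof}

\section{Proofs for Section \ref{sec:nonsmooth}}

We write $\xi^\circ=\xi-\E\xi$. We shall use Bennett's inequality \cite[Theorem 2.9]{BLM} in the following form. If $\xi_i$ are independent, real and centered, with $\sum_i\E\xi_i^2\le v$, then for $x,B>0$,
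\begin{equation}\label{eq:bennett}
\P\Big(\Big|\sum_i\xi_i\Big|\ge x,\ \max_i|\xi_i|\le B\Big)\le2\Big(\frac{ev}{xB}\Big)^{x/B}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:min}]
Let $\xi_i$ be either $V_i^\circ$ or $(\rho(\theta,X_i)-\rho(\theta_0,X_i))^\circ$. For $\varepsilon>0$, apply \eqref{eq:bennett} with $x=\varepsilon n$ and $B=\varepsilon n/q$, and use $\sum_i\P(|\xi_i|>B)\le Cn^{-q-1}$. This gives $\P(|\sum_i\xi_i|\ge\varepsilon n)\le C_\varepsilon n^{-q}$. Thus, with probability $1-O(n^{-q})$, the function $M_n-M_n(\theta_0)$ is $C$-Lipschitz and is within $\varepsilon$ of its mean on a finite $\varepsilon$-net of $\Theta$. Condition \ref{c:cons} follows by taking $\varepsilon$ small.

Suppose that $|\hat\theta_n-\theta_0|\le\delta/2$ and that $v=\sum_i\psi_i(\hat\theta_n)$ satisfies $|v|>\sum_iu_i(\hat\theta_n,1/n)$. Then the derivative of $M_n$ in the direction $-v$ is at most a negative constant, almost everywhere in $B(\hat\theta_n,1/n)$. By Fubini's theorem and continuity, $M_n(\hat\theta_n-sv)<M_n(\hat\theta_n)$ for small $s>0$. This contradicts \eqref{eq:est}, so Condition \ref{c:root} holds.
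\end{proof}

\subsection{Rescaling and smoothing}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Translate so that $\theta_0=0$. Replace $\psi_i$ by $\bar H_n^{-1}\psi_i$ and $V_i$ by $C(V_i+\E V_i)$. The conditions are preserved, and now $\bar H_n=I_p$ and $\E V_i\le2V_i$. The matrix $\Sigma=n^{-1}\sum_i\Cov\psi_i(0)$ has eigenvalues in $[c,C]$. Let $\varphi_\Gamma$ be the density of $N(0,\Gamma)$, and put $\varphi=\varphi_{n\Sigma}$. It suffices to show that the law of $n\hat\theta_n$ is within $C$ of $\varphi$ in $\cW_q$, and within $C/\sqrt n$ in $d_c$. Put
\[
k=\lceil q\rceil+2,\qquad\br a=1+|a|/\sqrt n,\qquad w(a)=n^{-p/2}\br a^{-p-k}.
\]
Note that $\int w\le C$ and $\int|a|^qw\le Cn^{q/2}$, and that $\br a^\ell\varphi\le C_\ell w$ for every $\ell$.

Let $\delta_1\in(0,\delta]$ be a small constant, fixed below. For $a\in\R^p$, let $\pi(a)$ be the projection of $a/n$ on $B(0,\delta_1)$, and set
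\[
\chi_i(a)=\psi_i(\pi(a)),\qquad U_i(a,r)=u_i(\pi(a),r/n),\qquad S(a)=\sum_i\chi_i(a)^\circ.
\]
Then $U_i(a,r)$ bounds the oscillation of $\chi_i$ on $B(a,r)$, and
\begin{equation}\label{eq:U}
U_i(a,r)\le2V_i,\qquad U_i(a,r)\le U_i(a',r+|a-a'|),\qquad\E(U_i(a,r)\mid V_i)\le V_i^2r/n.
\end{equation}
By monotonicity in $r$, the last bound also holds when $r$ is a function of $V_i$.

Let $J$ be a smooth probability density supported in $B(0,1)$, and let $\mathcal E$ be the event of Condition \ref{c:root} with $r=\delta_1$. On $\mathcal E$, put $\hat b=n\hat\theta_n$. Off $\mathcal E$, let $\hat b$ be the lexicographically smallest zero of $b\mapsto b+\int S(b+h)J(h)dh$. Zeros exist by Brouwer's theorem, since the integral is bounded and continuous in $b$. By Conditions \ref{c:mean} and \ref{c:root} in the first case, and by \eqref{eq:U} in the second,
\begin{equation}\label{eq:near}
|\hat b+S(\hat b)|\le C_1\Big(1+n|\pi(\hat b)|^2+\sum_iU_i(\hat b,1)\Big).
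\end{equation}
The constant $C_1$ does not depend on $\delta_1$, and we require $\delta_1\le1/(4C_1)$.

We smooth each $\chi_i$ at its own scale $V_i$, which makes its derivative bounded:
\[
\tilde\chi_i(a)=\one\{V_i\le\sqrt n\}\int\chi_i(a+V_ih)J(h)dh,\qquad\eta_i=\tilde\chi_i^\circ,\qquad Y=\sum_i\eta_i,\qquad G(a)=a+Y(a).
\]
For fixed $n$, the map $Y$ and each of its derivatives are bounded by deterministic constants. Put
\[
d_i(a)=|\nabla\eta_i(a)|,\qquad\zeta_i(a)=U_i(a,V_i)+V_i\one\{V_i>\sqrt n\}.
\]
We have $|\nabla\tilde\chi_i(a)|\le CU_i(a,V_i)/V_i$ and $|\tilde\chi_i-\chi_i|\le\zeta_i\le3V_i$. So \eqref{eq:U} gives, uniformly in $a$,
\begin{equation}\label{eq:eta}
|\eta_i|\le C\min(V_i,\sqrt n),\qquad d_i\le C,\qquad\sum_i\E(V_i^qd_i)\le C,\qquad\sum_i\E\zeta_i\le C.
\end{equation}
Moreover $\E(V_i\zeta_i)\le\sqrt n\,\E\zeta_i+3\E V_i^3/\sqrt n$. Therefore
\begin{equation}\label{eq:cov}
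\sum_i|\Cov\eta_i(a)-\Cov\psi_i(0)|\le C\sum_i\E\Big(V_i\big[\zeta_i(a)+U_i(0,n|\pi(a)|)\big]\Big)\le C\big(\sqrt n+n|\pi(a)|\big),
\end{equation}
with $C$ independent of $\delta_1$.

There is a partition $I_1,I_2,I_3$ of $\{1,\dots,n\}$ such that $\sum_{i\in I_g}\Cov\psi_i(0)\succeq n\Sigma/4$ for each $g$. Indeed $\max_i\E V_i^2\le Cn^{2/3}$. For uniformly random labels, each of these sums has mean $n\Sigma/3$ and entries of variance at most $C\sum_i(\E V_i^2)^2\le Cn^{5/3}$, so Chebyshev's inequality applies.

By \eqref{eq:cov}, we can now fix $\delta_1$ so that the following holds for all $a$. If $I$ is one of the $I_g$, or omits at most $p$ indices, then $\sum_{i\in I}\Cov\eta_i(a)$ has eigenvalues in $[cn,Cn]$.

\subsection{A local limit theorem}

The next lemma is an Edgeworth expansion of classical type \cite{BR}. The compact support of the Fourier transform $\hat K$ replaces Cram\'er's condition.

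\begin{lemma}\label{lem:llt}
Let $\eta_i$ be independent centered vectors with $|\eta_i|\le C_*\sqrt n$ and $\sum_i\E(|\eta_i|^3+|\eta_i|^{q+2})\le C_*n$. Suppose that $\Gamma=\sum_i\Cov\eta_i$ has eigenvalues in $[n/C_*,C_*n]$. There is $\kappa_0=\kappa_0(C_*)>0$ with the following property. If $K$ is a Schwartz function with $\int K=1$ and $\hat K$ supported in $B(0,\kappa_0)$, and $m\ge1$ is an integer, then there are $C,\ell$ such that for all $y$,
\[
\Big|\E K\Big(y+\sum_i\eta_i\Big)-\varphi_\Gamma(y)\Big|\le Cn^{-1/2}\br y^\ell\varphi_\Gamma(y)+Cn^{-(p+q)/2}\br y^{-m}.
\]
In particular $|\E K(y+\sum_i\eta_i)|\le Cn^{-p/2}\br y^{-m}$.
\end{lemma}

\begin{proof}
Put $\xi_i=-\eta_i/\sqrt n$, $\beta_i=\E|\xi_i|^3$ and $\sigma_i=\|\xi_i\|_k$. Since $|\xi_i|\le C_*$, we have $\sum_i\beta_i\le C_*n^{-1/2}$ and $\sum_i\sigma_i^k\le Cn^{-q/2}$. Let $f_i$ be the characteristic function of $\xi_i$, and $g_i$ that of $N(0,\Cov\xi_i)$. The function $x\mapsto n^{p/2}\E K(\sqrt nx+\sum_i\eta_i)$ has Fourier transform $\hat K(t/\sqrt n)\prod_if_i(t)$. In this proof, $F=O(s)$ means that all derivatives of $F$ of order at most $m$ are bounded by $Cs(1+|t|)^C$.

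By symmetrization, $|f_i(t)|$ and $g_i(t)$ are at most $\exp(-\frac12t^\top\Cov(\xi_i)t+\beta_i|t|^3)$. Also $\max_i|\Cov\xi_i|\le Cn^{-1/3}$, and the derivatives of $f_i,g_i$ of orders $1$ to $m$ are at most $C(1+|t|)\E|\xi_i|^2$. For small $\kappa_0$, the Leibniz rule then gives
\begin{equation}\label{eq:prod}
\prod_{j\notin I}h_j=O(e^{-c|t|^2})\quad\text{on }B(0,\kappa_0\sqrt n),\qquad\text{whenever }|I|\le k\text{ and }h_j\in\{f_j,g_j\}.
\end{equation}

Let $1+P_i$ be the Taylor polynomial of degree $k-1$ of $f_i/g_i$ at $0$. The polynomial $P_i$ has only terms of degree $j\ge3$, with coefficients at most $C\E|\xi_i|^j\le C\min(\beta_i,\sigma_i^j)$. The function $R_i=f_i-g_i(1+P_i)$ has vanishing derivatives of order less than $k$ at $0$. Derivatives of order $j$ of $g_i$ and of $1+P_i$ are at most $C\sigma_i^j(1+|t|)^k$, so those of $R_i$ of order $j\ge k$ are at most $C\sigma_i^k(1+|t|)^k$. By Taylor's formula, $R_i=O(\sigma_i^k)$. It follows that $f_i-g_i=g_iP_i+R_i=O(\beta_i)$.

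Expand $\prod_i(g_i+(f_i-g_i))$, and group the subsets of size at least $k$ by their $k$ smallest elements:
\[
\prod_if_i=\sum_{|I|<k}\prod_{i\in I}(f_i-g_i)\prod_{j\notin I}g_j+\sum_{|I|=k}\prod_{i\in I}(f_i-g_i)\prod_{j\notin I,\,j<\max I}g_j\prod_{j>\max I}f_j.
\]
By \eqref{eq:prod}, the second sum is $O(n^{-k/2}e^{-c|t|^2})$ on $B(0,\kappa_0\sqrt n)$. Replacing $f_i-g_i$ by $g_iP_i$ in the first sum costs $O(n^{-q/2}e^{-c|t|^2})$. Multiply by $\hat K(t/\sqrt n)$, and in the main term replace this factor by its Taylor polynomial of degree $k-1$, from which it differs by $O(n^{-k/2})$. We obtain, on $\R^p$,
\[
\hat K(t/\sqrt n)\prod_if_i(t)=(1+P(t))e^{-t^\top\Gamma t/(2n)}+O(n^{-q/2}e^{-c|t|^2}),
\]
where $P$ is a polynomial of bounded degree with coefficients at most $Cn^{-1/2}$. Fourier inversion concludes the proof.
\end{proof}

By \eqref{eq:eta} and the choice of $\delta_1$, the lemma applies to $(\eta_i(a))_{i\in I}$, uniformly in $a$, when $I$ is one of the $I_g$ or omits at most $p$ indices. Fix a Schwartz probability density $K$ with $\hat K$ supported in $B(0,\kappa_0)$. For instance, normalize the squared modulus of the Fourier transform of a smooth function with small support. Define
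\[
Q(a)=K(G(a))\det\nabla G(a).
\]
Since $Y$ is bounded, $G$ is proper and properly homotopic to the identity, so it has degree one. The degree formula gives
\begin{equation}\label{eq:degree}
\int_{\R^p}Q(a)\,da=\int_{\R^p}K=1.
\end{equation}
The formula extends from compactly supported kernels to $K$ by dominated convergence, because $\nabla G$ is bounded.

\subsection{The mean of the signed density}

\begin{lemma}\label{lem:mean}
There are $\ell$ and a $C^1$ vector field $F$ with $|F|\le C$ such that
\[
|\E Q-\varphi-\dv(\varphi F)|\le C\omega,\qquad\text{where }\omega(a)=n^{-1/2}\br a^\ell\varphi(a)+n^{-q/2}w(a).
\]
Moreover $\E|Q|\le C(\varphi+n^{-q/2}w)$.
\end{lemma}

\begin{proof}
Fix $a$. For $|I|\le p$, put $X_I=(X_i)_{i\in I}$ and $\Lambda=\prod_{i\in I}V_i\ge1$. We claim that
\begin{equation}\label{eq:cond}
|\E(K(G(a))\mid X_I)-\varphi(a)|\le C\Lambda^q\omega(a).
\end{equation}
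Apply Lemma \ref{lem:llt} to $(\eta_j(a))_{j\notin I}$, with $y=a+\sum_{i\in I}\eta_i(a)$ and $m=p+4k$. We have $|y-a|\le C\min(\Lambda,\sqrt n)$, so $\br y$ and $\br a$ are comparable. By \eqref{eq:cov} and the bound $\E|\eta_i|^2\le C\sqrt n\,\E V_i\le C\sqrt nV_i$, we also have $|\Gamma-n\Sigma|\le C\sqrt n\Lambda\br a$.

If $\Lambda\br a^3\le\sqrt n$, then $|\log\varphi_\Gamma(y)-\log\varphi(a)|\le C\Lambda\br a^3/\sqrt n\le C$, and \eqref{eq:cond} follows provided $\ell\ge3$. Otherwise, both terms on the left of \eqref{eq:cond} are at most $Cw(a)\br a^{-3q}\le C(\Lambda/\sqrt n)^qw(a)$. This proves the claim.

Let $D$ be either $\det\nabla G(a)$ or $(1+\sum_id_i(a))^p$. By multilinearity and $d_i\le C$, we can write $D=\sum_{|I|\le p}D_I$, where $D_I$ is a function of $X_I$ and $|D_I|\le C\prod_{i\in I}d_i$. So \eqref{eq:cond} and \eqref{eq:eta} give
\begin{equation}\label{eq:factor}
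|\E(K(G(a))D)-\varphi(a)\E D|\le C\omega(a)\sum_{|I|\le p}\prod_{i\in I}\E(V_i^qd_i)\le C\omega(a).
\end{equation}
The same expansion gives $\E(1+\sum_id_i)^p\le C$. Also $\omega\le\varphi+Cn^{-q/2}w$, by the inequality $x\le1+x^q$ with $x=n^{-1/2}\br a^\ell$. The bound on $\E|Q|$ follows, since $|\det\nabla G|\le(1+\sum_id_i)^p$.

It remains to compute $\E\det\nabla G$. Write $\adj$ for the adjugate matrix. The columns of the adjugate of a Jacobian matrix are divergence-free (Piola's identity). Hence $\frac d{ds}\det(I_p+s\nabla Y)=\dv(\adj(I_p+s\nabla Y)Y)$, and
\[
\E\det\nabla G=1+\dv F,\qquad F=\int_0^1\sum_i\E\big(\adj(I_p+s\nabla Y)\,\eta_i\big)ds.
\]
As $\eta_i$ is centered and independent of $\nabla Y-\nabla\eta_i$, we may subtract $\adj(I_p+s(\nabla Y-\nabla\eta_i))$ from the matrix in the $i$th term. The difference has norm at most $Cd_i(1+\sum_{j\ne i}d_j)^p$. Thus $|F|\le C\sum_i\E(|\eta_i|d_i)\le C$. Finally $\varphi\dv F=\dv(\varphi F)-F\cdot\nabla\varphi$ and $|\nabla\varphi|\le C\omega$, so \eqref{eq:factor} concludes the proof.
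\end{proof}

\subsection{Localization of the signed density}

The auxiliary point $a'$ in the next lemma is needed only for convex sets.

\begin{lemma}\label{lem:loc}
For each $a'\in\R^p$ there is a function $\tau_{a'}\ge0$, with $\int_0^\infty(1+t)^{q-1}\tau_{a'}(t)dt\le C$ uniformly in $a'$, such that
\[
\E\big(|Q(a)|\,\one\{|\hat b-a|\ge t\}\big)\le w(a)\tau_{a'}(t)\qquad\text{whenever }t>0\text{ and }|a-a'|\le\sqrt p\,t.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a deterministic inequality.} For $g\in\{1,2,3\}$ and $b\in\R^p$, put
\[
T_g(b)=\Big|\sum_{i\in I_g}(\chi_i(b)-\chi_i(a))^\circ\Big|+\sum_{i\in I_g}\big(U_i(b,1)+\zeta_i(a)\big).
\]
We have
\[
\hat b-a=[\hat b+S(\hat b)]-G(a)-[S(\hat b)-S(a)]-[S(a)-Y(a)].
\]
Here $|S(a)-Y(a)|\le\sum_i\zeta_i(a)+C$. In \eqref{eq:near}, use $n|\pi(\hat b)|^2\le2\br a^2+2\delta_1|\hat b-a|$ and $2C_1\delta_1\le1/2$. This gives
\[
|\hat b-a|\le C_2\Big(\br a^2+|G(a)|+\sum_gT_g(\hat b)\Big).
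\]
Put $\kappa=1/(6C_2)$, and let $\mathcal B_g$ be the event that $T_g(b)>\kappa|b-a|$ for some $b$ with $|b-a|\ge t$. If $|\hat b-a|\ge t$ and no $\mathcal B_g$ occurs, then $t\le2C_2(\br a^2+|G(a)|)$. Therefore
\begin{equation}\label{eq:ind}
\one\{|\hat b-a|\ge t\}\le C\br a^{4k}(1+|G(a)|^2)^k\Big((1+t)^{-2k}+\sum_g\one_{\mathcal B_g}\Big).
\end{equation}

\emph{Step 2: the events $\mathcal B_g$.} We show that, for a small constant $\gamma>0$,
\begin{equation}\label{eq:Bg}
\one_{\mathcal B_g}\le\one_{\mathcal A_g}+\sum_{i\in I_g}h_i,\qquad\P(\mathcal A_g)\le C(1+t)^{-2k},
\end{equation}
where the event $\mathcal A_g$ depends only on $X_{I_g}$, and
\[
h_i=\one\{\zeta_i(a)>\gamma t\}+\frac{12}\kappa\one\{t\ge1\}\sum_{r\in\{t,2t,4t,\dots\}}\frac{U_i(a,3r)}r\one\{V_i>\gamma r\}.
\]
We may assume that $t$ exceeds a large constant, chosen after $\gamma$, since otherwise $\mathcal A_g$ can be the whole space. Sums in this step are over $i\in I_g$.

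If $\mathcal B_g$ occurs, then $T_g(b)>\kappa r$ for some $r\in\{t,2t,4t,\dots\}$ and some $b\in B(a,2r)$. Put $\iota_i=\one\{V_i\le\gamma r\}$. Then $T_g(b)\le T'+T''+T'''$, where
\begin{align*}
T'&=\sum\zeta_i(a),\\
T''&=2\sum U_i(a,3r)(1-\iota_i)+\sum\E\big(U_i(a,3r)(1-\iota_i)\big),\\
T'''&=\Big|\sum\big((\chi_i(b)-\chi_i(a))\iota_i\big)^\circ\Big|+\sum U_i(b,1)\iota_i.
\end{align*}
One of these three terms exceeds $\kappa r/3$.

Suppose it is $T'$. Since $\sum\E\zeta_i\le C$, either some $\zeta_i(a)$ exceeds $\gamma t$, so that $\sum h_i\ge1$, or
\[
\sum\big(\zeta_i(a)\one\{\zeta_i(a)\le\gamma t\}\big)^\circ>\kappa t/6.
\]
This sum has terms bounded by $\gamma t$ and variance at most $Ct$. By \eqref{eq:bennett}, the event has probability at most $Ct^{-2k}$ if $\gamma$ is small. We include it in $\mathcal A_g$.

Suppose it is $T''$. By \eqref{eq:U}, the deterministic part of $T''$ is at most $3rn^{-1}\sum\E(V_i^2\one\{V_i>\gamma r\})\le C/\gamma\le\kappa r/6$. Hence $\sum h_i\ge1$.

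Suppose it is $T'''$. Take a net $(b_l)$ of $B(a,2r)$, of mesh $\varepsilon r\ge1$ with $\varepsilon\le1$, having at most $(C/\varepsilon)^p$ points. If $|b-b_l|\le\varepsilon r$, then
\[
T'''\le\Big|\sum\big((\chi_i(b_l)-\chi_i(a))\iota_i\big)^\circ\Big|+2\sum\big(U_i(b_l,2\varepsilon r)\iota_i\big)^\circ+3\sum\E U_i(b_l,2\varepsilon r).
\]
The last term is at most $C\varepsilon r$. Fix $\varepsilon$, independently of $\gamma$, so that it is at most $\kappa r/6$. Taking coordinates, one of a bounded number of real centered sums must exceed $\kappa r/(6p+12)$ in absolute value. Each has independent terms bounded by $4\gamma r$, and variance at most $2\sum\E(V_iU_i(a,4r))\le Cr$. By \eqref{eq:bennett}, this has probability at most $Cr^{-2k}$ if $\gamma$ is small. Including these events in $\mathcal A_g$, for all $r$, proves \eqref{eq:Bg}.

\emph{Step 3: the weight.} We have $|Q(a)|\le CK(G(a))\sum_{g'}(1+\sum_{i\in I_{g'}}d_i)^p$. Multiply this by \eqref{eq:ind} and use \eqref{eq:Bg}. Apart from its dependence on $G(a)$, each resulting term involves at most two groups $I_g$ and $I_{g'}$. Choose $g''\notin\{g,g'\}$ and integrate first over $X_{I_{g''}}$.

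The function $K_1(y)=(1+|y|^2)^kK(y)$ is a multiple of a kernel admissible in Lemma \ref{lem:llt}. With $Y'=\sum_{i\notin I_{g''}}\eta_i(a)$ and $m=p+5k$, that lemma gives
\[
\br a^{4k}\,\E\big(K_1(G(a))\mid X_i,\ i\notin I_{g''}\big)\le Cn^{-p/2}\br a^{4k}\br{a+Y'}^{-m}\le Cw(a)\br{Y'}^m.
\]
Put $\Phi=\br{Y'}^m(1+\sum_{i\in I_{g'}}d_i)^p$. By \eqref{eq:eta} and \eqref{eq:bennett}, $\E\Phi^2\le C$. Changing one observation changes $\Phi$ by at most a constant factor, so $\E(\Phi\mid X_i)\le C\E\Phi\le C$. Thus $\E(\Phi\one_{\mathcal A_g})\le C(1+t)^{-k}$ and $\E(\Phi h_i)\le C\E h_i$. Altogether,
\[
\E\big(|Q(a)|\,\one\{|\hat b-a|\ge t\}\big)\le Cw(a)\Big((1+t)^{-k}+\sum_i\E h_i\Big).
\]

\emph{Step 4: the tail function.} If $\zeta_i(a)>\gamma t$, then $t<3V_i/\gamma$, so $|a-a'|\le CV_i$. By \eqref{eq:U}, in this case
\[
\zeta_i(a)\le\zeta_i':=U_i(a',C'V_i)+V_i\one\{V_i>\sqrt n\}
\]
for a constant $C'$. We may therefore take
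\[
\tau_{a'}(t)=C\Big((1+t)^{-k}+\sum_i\P(\zeta_i'>\gamma t)+\frac{\one\{t\ge1\}}n\sum_i\sum_{j\ge0}\E\big(V_i^2\one\{V_i>\gamma2^jt\}\big)\Big).
\]
Its integral against $(1+t)^{q-1}$ is at most $C+C\sum_i\E(V_i^{q-1}\zeta_i')+Cn^{-1}\sum_i\E V_i^{q+2}$, because $\zeta_i'\le3V_i$. By \eqref{eq:U}, this is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of the bound over convex sets]
Let $A$ be convex, different from $\emptyset$ and $\R^p$. Its signed distance $s(a)=\operatorname{dist}(a,A)-\operatorname{dist}(a,A^c)$ is convex, with $|\nabla s|=1$ almost everywhere. If $\one_A(\hat b)\ne\one_A(a)$, then $|\hat b-a|\ge|s(a)|$. So \eqref{eq:degree} gives
\begin{equation}\label{eq:convex}
\Big|\P(\hat b\in A)-\int_A\E Q\Big|\le\int\E\big(|Q(a)|\,\one\{|\hat b-a|\ge|s(a)|\}\big)da.
\end{equation}
Almost every $a$ satisfies $\partial_vs(a)\ge1/\sqrt p$ for one of the $2p$ signed coordinate directions $v$. Fix $v$ and a line $L$ parallel to it. By convexity, the points of $L$ where the right derivative of $s$ is at least $1/\sqrt p$ form an interval, which is empty or unbounded in the direction $v$. If it is not empty, let $a'$ minimize $|s|$ on its closure. Then $|s(a)|\ge|a-a'|/\sqrt p$ on the interval.

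By Lemma \ref{lem:loc} with $t=|a-a'|/\sqrt p$, the integrand in \eqref{eq:convex} has integral at most $C\sup_Lw$ over this interval. The integral of $\sup_Lw$ over all lines parallel to $v$ is at most $C/\sqrt n$. Hence \eqref{eq:convex} is at most $C/\sqrt n$.

Each line $L$ in the $j$th coordinate direction meets $A$ in an interval, so $|\int_{A\cap L}\partial_j(\varphi F_j)|\le C\sup_Lw$. Thus $|\int_A\dv(\varphi F)|\le C/\sqrt n$. Since $\int\omega\le C/\sqrt n$, Lemma \ref{lem:mean} gives $|\int_A(\E Q-\varphi)|\le C/\sqrt n$. Finally $\P(\hat b\ne n\hat\theta_n)\le Cn^{-q}$.
\end{proof}

For the Wasserstein bound, we extend $\cW_q$ to nonnegative measures of equal finite mass, and identify densities with measures. It satisfies the triangle inequality, and adding a common measure to both arguments does not increase it. We use two further standard facts. First, by \cite[Theorem 6.15]{Villani},
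\begin{equation}\label{eq:tv}
\cW_q(\alpha,\beta)^q\le2^{q-1}\int|a|^q\,d|\alpha-\beta|.
\end{equation}
Second, let $\beta_0,\beta_1\ge\varphi$ be densities of equal mass with finite $q$th moments. If $\beta_1-\beta_0=\dv(\varphi F')$ as distributions, then
\begin{equation}\label{eq:bb}
\cW_q(\beta_0,\beta_1)^q\le\int|F'|^q\varphi.
\end{equation}
For $q=1$ this follows from Kantorovich duality. For $q>1$ it is the Benamou--Brenier bound \cite[Theorem 8.3.1]{AGS} for the curve $\beta_t=(1-t)\beta_0+t\beta_1$, with velocity $-\varphi F'/\beta_t$; see also \cite{Peyre}. The use of an Edgeworth expansion to control $\cW_q$ is in the spirit of \cite{Bobkov}.

\begin{proof}[Proof of the Wasserstein bound]
Let $\mu$ be the law of $\hat b$, and let $Q_\pm$ be the positive and negative parts of $Q$.

\emph{Step 1: from $\mu$ to $\E Q$.} By \eqref{eq:degree}, the random measures $\delta_{\hat b}+Q_-$ and $Q_+$ have equal mass. Their normalized product coupling costs at most $2^{q-1}\int|\hat b-a|^q|Q(a)|da$. Take expectations and apply Lemma \ref{lem:loc} with $a'=a$:
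\begin{equation}\label{eq:signed}
\cW_q(\mu+\E Q_-,\E Q_+)^q\le C\int w(a)\int_0^\infty t^{q-1}\tau_a(t)\,dt\,da\le C.
\end{equation}

\emph{Step 2: from $\E Q$ to $\varphi$.} By Lemma \ref{lem:mean}, we can write $\E Q=\varphi+\dv(\varphi F)+h\varphi+e$, with $|h|\le Cn^{-1/2}\br a^\ell$ and $|e|\le Cn^{-q/2}w$. Integrating gives $\int h\varphi=-\int e=O(n^{-q/2})$. Moving a multiple of $\varphi$ into $e$, we may assume that both integrals vanish.

Put $\tilde h(x)=h((n\Sigma)^{1/2}x)$, let $(P_s)$ be the Ornstein--Uhlenbeck semigroup, and let $\tilde F=-\int_0^\infty\nabla P_s\tilde h\,ds$. Then $\dv(\varphi_{I_p}\tilde F)=\tilde h\varphi_{I_p}$. The formula
\[
\nabla P_s\tilde h(x)=\frac{e^{-s}}{\sqrt{1-e^{-2s}}}\,\E\Big(Z\,\tilde h\big(e^{-s}x+\sqrt{1-e^{-2s}}Z\big)\Big)
\]
shows that $|\tilde F(x)|\le Cn^{-1/2}(1+|x|)^\ell$. With $F'(a)=F(a)+(n\Sigma)^{1/2}\tilde F((n\Sigma)^{-1/2}a)$, we obtain
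\[
\E Q=\varphi+e+\dv(\varphi F'),\qquad|F'(a)|\le C\br a^\ell.
\]

By Lemma \ref{lem:mean}, there is a constant $N$ such that $\nu=N(\varphi+n^{-q/2}w)$ dominates $\E Q_-+\varphi+|e|$. Its mass $N'$ is bounded. Consider the nonnegative measures
\[
\mu+N'\varphi,\qquad\mu+\nu,\qquad\E Q+\nu,\qquad\varphi+e+\nu,\qquad(1+N')\varphi.
\]
Consecutive ones are at distance at most $C$. For the first and last pairs this follows from \eqref{eq:tv} and $n^{-q/2}\int|a|^qw\le C$. For the second it follows by adding $\nu-\E Q_-$ to both measures in \eqref{eq:signed}. For the third it follows from \eqref{eq:bb}. Hence, with $s=1/(1+N')\ge c$,
\[
\cW_q\big(s\mu+(1-s)\varphi,\varphi\big)\le C.
\]

\emph{Step 3: removing the added mass.} Let $\mu_j=(1-s)^j\varphi+(1-(1-s)^j)\mu$. We pass from $\mu_j$ to $\mu_{j+1}$ by replacing $(1-s)^j\varphi$ with $(1-s)^j(s\mu+(1-s)\varphi)$. So $\cW_q(\mu_j,\mu_{j+1})\le C(1-s)^{j/q}$. Since $\mu_0=\varphi$ and $\mu_j\to\mu$ weakly, summing gives $\cW_q(\mu,\varphi)\le C$.

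\emph{Step 4: the exceptional event.} On an extension of the probability space, there is now a vector $Z'$ with density $\varphi$ such that $\|\hat b-Z'\|_q\le C$. As $\Theta$ is bounded and $\P(\mathcal E^c)\le Cn^{-q}$,
\[
\|n\hat\theta_n-Z'\|_q\le\|\hat b-Z'\|_q+Cn\,\P(\mathcal E^c)^{1/q}+\|Z'\|_{2q}\,\P(\mathcal E^c)^{1/(2q)}\le C.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:appl}}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Put $f=\epsilon\rho(\cdot,X_i)+L|\cdot|^2$. Take $\delta$ so small that $B(\theta_0,(2+2\sqrt p)\delta)$ lies in $\Theta$ and in the region where $f$ is convex and $\nabla^2M$ is Lipschitz. Let $f'(\theta)$ be the subgradient of least norm, and set $\psi_i(\theta)=\epsilon(f'(\theta)-2L\theta)$. This is a bounded version of the gradient of the loss on $\B$. The mean of a subgradient is a subgradient of the mean, so $\E\psi_i=\nabla M$, and Condition \ref{c:mean} holds.

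For $\theta\in\B$ and $d\le\delta$, let $(v_j)$ be the canonical basis and put
\[
\Delta=\sum_{j=1}^p\big(f(\theta+2\sqrt p\,dv_j)+f(\theta-2\sqrt p\,dv_j)-2f(\theta)\big).
\]
Then $\E\Delta\le Cd^2$, because $\nabla^2M$ is bounded. Subtract from $f$ a supporting affine function at $\theta$. The result lies between $0$ and $\Delta$ on the convex hull of the points $\theta\pm2\sqrt p\,dv_j$, and this hull contains $B(\theta,2d)$. So all subgradients of $f$ on $B(\theta,d)$ lie within $2\Delta/d$ of each other.

Hence $\E u_i(\theta,d)\le Cd$, and for $d>\delta$ this holds by boundedness. Condition \ref{c:osc} follows, with $V_i$ a large constant. Letting $d\to0$ at $\theta=\theta_0$ also gives the almost sure differentiability. Since $M$ is continuous and has a unique minimizer on the compact set $\Theta$, Lemma \ref{lem:min} applies. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qr}]
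Take $\psi_i(\theta)=x_i(\one\{y_i\le x_i^\top\theta\}-\tau)$. Then $u_i(\theta,d)\le|x_i|\one\{|y_i-x_i^\top\theta|\le|x_i|d\}$, so $\E(u_i(\theta,d)\mid x_i)\le C|x_i|^2d$. Condition \ref{c:osc} holds with $V_i=C(1+|x_i|)$. Next,
\[
\E(\psi_i(\theta)\mid x_i)=x_i\int_0^{x_i^\top(\theta-\theta_0)}f_i(s)\,ds
\]
differs from $f_i(0)x_ix_i^\top(\theta-\theta_0)$ by at most $C|x_i|^3|\theta-\theta_0|^2$. This gives Condition \ref{c:mean}, and Condition \ref{c:nondeg} is immediate.

The function $\E(M_n(\theta)-M_n(\theta_0))$ is convex with gradient $\lambda$, so it is at least $c\min(|\theta-\theta_0|^2,|\theta-\theta_0|)$. The loss is $|x_i|$-Lipschitz. Lemma \ref{lem:min} and Theorem \ref{thm:main} therefore apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cv}]
We may assume $q\ge2$. The proof of \cite[Theorem 4]{BF} verifies (BF1)--(BF9). As seen in Appendix \ref{app:smooth}, these imply Conditions \ref{c:cons}, \ref{c:nondeg} and \ref{c:grad} for every $q$. By \cite[Lemmas 8--11]{BF}, $|\Cov y|\le C$, and the partial derivatives of $M_n$ of orders $1$ to $3$ have the form $y^\top Ay/n$ with $|A|\le C$, uniformly in $\theta$.

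For a standard Gaussian vector $z$ in $\R^n$, hypercontractivity gives $\|z^\top Az-\Tr A\|_s\le C_s\sqrt n|A|$. Together with $L_n\le C|y|^2/n$, this yields Condition \ref{c:hess}. So Theorem \ref{thm:smooth} applies.

The vector $W=\bar C_n^{-1/2}\sqrt n\nabla M_n(\theta_0)$ is centered with identity covariance. Its coordinates can be written $W_j=z^\top B_jz$, with $B_j$ symmetric, $|B_j|\le C/\sqrt n$, $\Tr B_j=0$ and $2\Tr(B_jB_l)=\delta_{jl}$. Put $T_{jl}=2z^\top B_jB_lz$. Gaussian integration by parts gives $\E(W_jf(W))=\sum_l\E(T_{jl}\partial_lf(W))$ for smooth $f$ with bounded gradient. That is, $\E(T\mid W)$ is a Stein kernel for $W$. By \cite[Proposition 3.4]{LNP}, $\cW_q(W,Z)$ is at most a constant times the $L^q$ distance from such a kernel to $I_p$. Therefore
\[
\cW_q(W,Z)\le C\max_{j,l}\|T_{jl}-\delta_{jl}\|_q\le C\sqrt n\max_{j,l}|B_jB_l|\le C/\sqrt n.\qedhere
\]
\end{proof}

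\end{document}
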